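\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bG}{{\mathbb{G}}}
\newcommand{\bV}{{\mathbb{V}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cU}{{\mathcal{U}}}
\newcommand{\fM}{{\mathfrak{M}}}
\newcommand{\fc}{{\mathfrak{c}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\vir}{{\mathrm{vir}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\sHom}{{\mathcal{H}om}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Ch}{CC}
\DeclareMathOperator{\sing}{SS}
\DeclareMathOperator{\End}{End}
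\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Multiplicities of relative stable morphisms in all genera]
{The Conway polynomial and the multiplicities of relative stable morphisms in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N35 (primary), 14H20, 14C05 (secondary)}
\keywords{Relative Gromov-Witten invariants, Curve singularities, Conway polynomial.}

\begin{document}

\begin{abstract}
Let $Z$ be a smooth surface with a smooth anti-canonical divisor $D$, and let $C$ be a reduced curve each of whose components meets $D$ at a given point $P$ and nowhere else. We determine the contribution of $C$ to the full tangency relative Gromov-Witten invariants in every genus. Nothing is assumed about the number, the genera or the singularities of the components. The singularity at $P$ enters through the Conway polynomial of its link. For two smooth branches with intersection number $k$ it gives the factor $\sin ku/\sin u$, and Takahashi's genus $0$ multiplicity is recovered at $u=0$.

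As an example, we compute invariants of plane quartics with full tangency to a cubic in all genera.
\end{abstract}

\maketitle

\section{Introduction}

Relative Gromov-Witten invariants count curves with prescribed tangency to a divisor. They are defined by a virtual class, so to compare them with actual curves one needs to know how much each curve contributes.

Let $Z$ be a smooth complex projective surface and $D$ a smooth connected divisor. Write $\fM_{g,\beta}$ for the stack of relative stable morphisms (\cite{L1}) of genus $g$ and class $\beta$ with full tangency, i.e. with one contact point of order $d=D.\beta>0$. If $K_Z+D\sim0$, its virtual dimension is $g$, and the basic invariants are
\[
N_{g,\beta}=\int_{[\fM_{g,\beta}]^\vir}(-1)^g\lambda_g .
\]
For $(\PP^2,(\hbox{cubic}))$, Bousseau \cite{Bo2} expressed them by Betti numbers of moduli spaces of sheaves.

Contributions of individual curves have been studied mainly in genus $0$. Multiple covers of an immersed curve are treated in \cite[Proposition 6.1]{GPS}. For reducible curves, Takahashi proved the following.

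\begin{theorem}[{\cite[Theorem 1.4]{T}}]\label{thm_takahashi}
Let $C_1$ and $C_2$ be immersed rational curves with $(K_Z+D).C_i=0$, each meeting $D$ only at the point $P$ and having one branch there. Assume that $(C_1.C_2)_P=\min\{D.C_1,D.C_2\}$. Then $\fM_{0,[C_1]+[C_2]}$ has exactly one point with image $C_1\cup C_2$, and this point is isolated of multiplicity $\min\{D.C_1,D.C_2\}$.
\end{theorem}

Choi, van Garrel, Katz and Takahashi \cite{CGKT} proved the analogue for stable log maps. They also found the contribution of an irreducible rational curve which is smooth at $P$. Other singularities at $P$ occur already in simple cases.

\begin{example}\label{ex_eckardt}
Let $Z$ be a cubic surface containing three lines through a point $P$, and let $D$ be a smooth plane section through $P$. The union of the lines is the image of a one-dimensional family of genus $0$ relative stable morphisms. It is also a limit of elliptic curves with full tangency.
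\end{example}

In positive genus the curves move, so the word ``contribution'' needs a definition. In \S2 we extract from the virtual class a rational number $\nu_g(C)$, which depends only on a neighborhood of the curve $C$. It has the following two properties.
\begin{itemize}
\item
If $(K_Z+D).C=0$, the genus $0$ morphisms with image cycle $C$ form an open and closed substack, and $\nu_0(C)$ is the degree of its virtual class.
\item
If $Z$ is a del Pezzo surface and $D$ is anti-canonical, the part of $N_{g,\beta}$ with contact point $P$ is the integral of $\nu_g$, with respect to the Euler characteristic, over the curves $C$ with $C|_D=dP$ (Proposition \ref{prop_global}).
\end{itemize}

We write $e$ for the topological Euler characteristic and put
\[
S(u)=\frac{\sin(u/2)}{u/2}.
\]
For a point $R$ of a reduced curve on $Z$, let $\nabla_R(z)$ be the Conway polynomial of the link of the curve at $R$, normalized by $\nabla_+-\nabla_-=z\nabla_0$ and $\nabla(\hbox{unknot})=1$. Let $H_R(z)$ be the coefficient of $a^{\mu-1}$ in the HOMFLY polynomial $\mathsf P$ of this link. Here $\mu$ is the Milnor number, $a^{-1}\mathsf P_+-a\mathsf P_-=z\mathsf P_0$ and $\mathsf P(\hbox{unknot})=(a^{-1}-a)/z$. For a node, $H_R=1+z^{-2}$.

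Our main theorem is as follows.

\begin{theorem}\label{thm_main}
Let $C\subset Z$ be a reduced curve satisfying the following:
\begin{enumerate}
\item
$C\cap D$ is one point $P$, and every irreducible component of $C$ contains $P$,
\item
$(K_Z+D).C_i\leq0$ for every irreducible component $C_i$.
\end{enumerate}
Put $d=D.C$ and $\kappa=(K_Z+D).C$, and let $C^\circ$ be the smooth locus of $C\setminus\{P\}$. Then
\[
\sum_{g\geq0}\nu_g(C)u^{2g-2}
=(-1)^{\kappa+1}S(du)\,z^{-1-e(C^\circ)}\,\nabla_P(z)\prod_{R}H_R(z),
\]
where $z=2\sqrt{-1}\sin(u/2)$ and $R$ runs over the singular points of $C\setminus\{P\}$.
\end{theorem}

The multiplicity in Theorem \ref{thm_takahashi} is the first coefficient in the following special case.

\begin{corollary}\label{cor_two}
Let $C_1\neq C_2$ be as in Theorem \ref{thm_takahashi}, but with $k=(C_1.C_2)_P$ arbitrary, and let $C=C_1\cup C_2$. Then $\nu_0(C)=k$. If the singularities of $C\setminus\{P\}$ are $\delta$ nodes, then
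\[
\sum_{g\geq0}\nu_g(C)u^{2g}=\frac{\sin ku}{\sin u}\,(2\cos u-1)^\delta\,\frac{S(du)}{S(u)^2}.
\]
\end{corollary}

In Example \ref{ex_eckardt} we have $\nabla_P=z^4+3z^2$, and the corresponding series is $(2\cos u+1)S(3u)/S(u)^2$.

The theorem does not cover non-reduced cycles. In the del Pezzo case $\nu_g$ is defined on them too, but we have not computed it there.

In the proof we deform a neighborhood of $C$ until its singularities deform versally. We then identify both sides with the same sum of Euler obstructions of loci of nodal curves. Without a boundary divisor, the relation between such loci and Hilbert schemes of points is due to Shende \cite{S}, and in terms of Euler obstructions to G\"ottsche and Shende \cite{GS}. The boundary leads us to ideals which are principal at $P$. Sheaves invertible at $P$ were used in \cite{CGKT}. The passage from a virtual class to a constructible function is modelled on Behrend \cite{Be}, and the link invariants enter through \cite{CDG}, \cite{OS} and \cite{Ma}.

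The paper is organized as follows. In \S2 we recall what we need on relative stable morphisms and define $\nu_g$. Theorem \ref{thm_main} is proved in \S3. In \S4 we apply it to plane quartics and compare the result with \cite{Bo2}.

\section{Relative stable morphisms and their contributions}

\subsection{The moduli stack}

For a point of $\fM_{g,\beta}$ we write $X$ for the domain, $Q\in X$ for the marked point, and $f:X\to Z$ for the morphism obtained by contracting the expanded target. We put $\cK=\cO_Z(K_Z+D)$. The virtual dimension is $g-\kappa$, where $\kappa=(K_Z+D).\beta$.

If $D\not\subset f(X)$ or $D^2>0$, then $f^{-1}(D)$ is connected. Indeed, take a connected component not containing $Q$. By predeformability, the degree of $f^*\cO(D)$ on it and the contact orders of the adjacent components would add up to zero, which is impossible.

By \cite[\S2]{AMW}, the virtual class is the virtual pullback of the fundamental class of the stack of relative prestable morphisms to $([\bA^1/\bG_m],B\bG_m)$, for the obstruction theory $H^\bullet(X,f^*T_Z(-\log D))$. This description applies equally to a holomorphic family of non-compact smooth pairs over a manifold. It gives a class in Borel-Moore homology compatible with restriction to fibers, and we use it in this form for neighborhoods of compact curves. The moduli stack is then proper over the space of image cycles. When computing with homology classes we give the moduli stack its reduced structure, so that the universal morphism factors through the family of image curves.

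\subsection{Characteristic cycles}

For a complex manifold $B$, the characteristic cycle $\Ch$ is an isomorphism from constructible functions on $B$ to conic Lagrangian cycles in $T^*B$. It sends the local Euler obstruction $\Eu_V$ of a subvariety $V$ to $(-1)^{\dim V}[T^*_VB]$, where $T^*_VB$ is the closure of the conormal bundle of the smooth locus. The function $\Eu_V$ is additive over local branches and equals $1$ at smooth points. Write $\sing(\phi)$ for the support of $\Ch(\phi)$. We use the following facts. See \cite[Chapter IX]{KS} for (C1) and (C2), and \cite{WZ} or \cite[Theorem 1.1]{MRWW} for (C3).

\begin{itemize}
\item[(C1)]
$\sing$ commutes with pullback by submersions. Let $p$ be proper and let $p_*$ be integration along the fibers with respect to $e$. If $\xi\in\sing(p_*\phi)$, then $p^*\xi\in\sing(\phi)$ at some point of the fiber.
\item[(C2)]
Let $B$ be a fiber of a submersion $\bB\to T$ and let $\rho:T^*\bB\to T^*(\bB/T)$ be the projection. If $\rho$ kills no nonzero element of $\sing(\phi)$, then $\Ch(\phi|_B)$ is $(-1)^{\dim T}$ times the intersection of $\rho_*\Ch(\phi)$ with $T^*B$.
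\item[(C3)]
Let $B$ be the complement of a smooth divisor $B_\infty$ in a projective manifold $\bar B$, and let $\phi$ be algebraically constructible on $B$. Then the closure of $\Ch(\phi)$ in $T^*\bar B(\log B_\infty)$ has intersection number $\int_B\phi\,de$ with the zero section.
\end{itemize}

\subsection{The contribution of a curve}\label{ss_contribution}

Call a compact reduced curve \emph{admissible} if it satisfies (1) and (2) of Theorem \ref{thm_main} for some $P$. Let $B$ be the space of admissible curves of class $\beta$. It is open in the preimage of the small diagonal under the map $C\mapsto C|_D\in\Sym^dD$. For $C\in B$, let $\fm\subset\cO_C$ be the ideal of $P$ and put $\cN=\sHom(\fm\cK,\omega_C)$. Near $P$ we always use coordinates $(x,y)$ with $D=(y=0)$.

\begin{lemma}\label{lem_smooth}
The space $B$ is smooth, with $T_CB=H^0(\cN)$ and $T^*_CB=H^1(\fm\cK)$. For a family of pairs, both the space of admissible curves and the space of all curves are smooth over the base at $C$.
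\end{lemma}

\begin{proof}
Let $F$ be an equation of $C$ at $P$. A deformation $F+\epsilon G$ is tangent to $B$ if and only if $G\in(y,x^{d-1})$. The subsheaf of $\cO_C(C)$ so defined contains $\cO_C(C-D)=\omega_C\otimes\cK^{-1}$ with colength one. Hence it is contained in $\cN$, and it equals $\cN$ because $C$ is Gorenstein.

Admissibility gives $H^0(\fm\cK)=0$, so $H^1(\cN)=0$ by duality. Therefore $H^1(\cO_C(C))=0$, and the map to $\Sym^dD$ is transversal to the small diagonal. The assertions follow.
\end{proof}

Let $\tilde C$ be the normalization and $\tilde P\subset\tilde C$ the reduced preimage of $P$. We regard sheaves on $\tilde C$ as sheaves on $C$, and put
\[
\tilde\fm=\cO_{\tilde C}(-\tilde P),\qquad
\cN'=\sHom(\tilde\fm\cK,\omega_C)=\omega_{\tilde C}(\tilde P)\otimes\cK^{-1},
\]
\[
A_C=H^0(\tilde\fm\cK/\fm\cK)=H^0(\cN/\cN')^\vee .
\]
Since $H^0(\tilde\fm\cK)=0$, the connecting map $\partial:A_C\to T^*_CB$ is injective. Its image is the annihilator of $H^0(\cN')$.

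In local terms, let $\Omega$ be $dx\wedge dy/y$ at $P$ and $dx\wedge dy$ at other points. A section $G$ of $\cO_C(C)$ lies in $\cN'$ if and only if the form $\Res(G\Omega/F)$ lies in $\omega_{\tilde C}(\tilde P)$. If $G=\dot xF_x+\dot yF_y$ with functions $\dot x,\dot y$ on $\tilde C$, this form is, up to sign,
\begin{equation}\label{eq_forms}
\dot x\,dy-\dot y\,dx\quad\hbox{away from $P$},\qquad
\dot x\,\frac{dy}{y}-\frac{\dot y}{y}\,dx\quad\hbox{at $P$}.
\end{equation}

Stratify $B$ by connected manifolds $\Sigma$ over which $C\cup D$ is equisingular. Thus, locally on $\Sigma$, the singular points form sections, and the branches have simultaneous parametrizations with constant multiplicities and constant contact orders with $D$.

Let $\pi:\fM_g\to B$ be the part of $\fM_{g,\beta}$ lying over $B$. We have $H^0(X,f^*\cK(-Q))=0$, so the spaces $H^1(X,f^*\cK(-Q))$ form a vector bundle $\cF$ of rank $g-\kappa$. Pullback of cohomology classes gives a homomorphism
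\[
f^*:\pi^*T^*B\to\cF .
\]

\begin{lemma}\label{lem_kernel}
(1) The sheaf $\fm'=f_*\cO_X(-Q)$ satisfies $\fm\subset\fm'\subset\tilde\fm$, and
\[
\ker f^*=\partial H^0(\fm'\cK/\fm\cK)\subset\partial A_C .
\]

(2) If $C\in\Sigma$, then $\partial A_C$ annihilates $T_C\Sigma$.
\end{lemma}

\begin{proof}
(1) The Stein factorization of $X\to C$ is a partial normalization of $C$. It has only one point over $P$, since $f^{-1}(D)$ is connected, and $\fm'$ is the ideal of that point. This gives the inclusions. By the Leray spectral sequence $H^1(\fm'\cK)$ injects into $H^1(X,f^*\cK(-Q))$, which gives the kernel.

(2) Differentiate the parametrizations of the branches along $\Sigma$. This shows that a tangent vector has $G=-(\dot xF_x+\dot yF_y)$ with $\dot x,\dot y$ regular on $\tilde C$ and $\dot y/y$ regular at $\tilde P$. By (\ref{eq_forms}), $G\in\cN'$.
\end{proof}

On $\fM_g\times_BT^*B$ the bundle $\cF$ has the section $(f,\xi)\mapsto f^*\xi$. Apply its localized top Chern class to the flat pullback of $[\fM_g]^\vir$, and push the result forward to $T^*B$. We obtain a class of dimension $\dim B$ on the image of the zero locus. By Lemma \ref{lem_kernel} this closed set lies in the union of the conormal bundles of the strata. So the class is a well-defined conic Lagrangian cycle $\Lambda_g$ with rational coefficients.

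\begin{definition}
Let $\nu_g$ be the constructible function on $B$ with $\Ch(\nu_g)=\Lambda_g$. We call $\nu_g(C)$ the \emph{genus $g$ contribution} of $C$.
\end{definition}

If $g=\kappa=0$, then $\cF=0$, and Lemma \ref{lem_kernel} shows that $\pi(\fM_0)$ consists of $0$-dimensional strata. Hence $\nu_0(C)$ is the virtual degree of the open and closed substack $\pi^{-1}(C)$. For an isolated point without automorphisms, this is its length.

\subsection{The sum of the contributions}

In this subsection $Z$ is a del Pezzo surface, $D$ is anti-canonical, and $\Omega$ is a global generator of $\cK$. Then $\cF$ is the dual of the Hodge bundle, and $c_g(\cF)=(-1)^g\lambda_g$. The contact point lies in the finite set of points $P$ with $dP\sim\beta|_D$. Let $N^P_{g,\beta}$ be the part of $N_{g,\beta}$ coming from $P$.

Assume that some curve $(s_0=0)$ of class $\beta$ cuts out $dP$ on $D$. Let $W\subset H^0(\cO_Z(\beta))$ consist of the sections vanishing on $D$, and put
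\[
\bar B=\PP(\CC s_0\oplus W),\qquad B_\infty=\PP(W),\qquad B_P=\bar B\setminus B_\infty .
\]
The affine space $B_P$ consists of all divisors $C$ of class $\beta$, reduced or not, with $C|_D=dP$. The image of any morphism with contact point $P$ lies in $\bar B$.

For $C=(s=0)\in\bar B$, the fiber of $T\bar B(-\log B_\infty)$ at $C$ is $W$. The map $\dot s\mapsto\Res(\dot s\,\Omega/s)$ identifies it with $H^0(\omega_C)$, because $H^0(K_Z)=H^1(K_Z)=0$. So $T^*\bar B(\log B_\infty)$ has fibers $H^1(\cO_C)$, and maps to $\cF$ by $f^*$. The construction of \S\ref{ss_contribution} now gives a class $\bar\Lambda_g$ in $T^*\bar B(\log B_\infty)$, which equals $\Lambda_g$ over the reduced members of $B_P$.

\begin{proposition}\label{prop_global}
The class $\bar\Lambda_g$ is the closure of a conic Lagrangian cycle in $T^*B_P$. Thus $\nu_g$ extends canonically to $B_P$, and
\[
N^P_{g,\beta}=\int_{B_P}\nu_g\,de .
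\]
\end{proposition}

\begin{proof}
Stratify $B_P$ and $B_\infty$ so that $C_\red\cup D$ is equisingular and the multiplicities in $C=\sum m_iC_i$ are constant along each stratum $\Sigma$. Let $f$ have image $C\in\Sigma$, and let $\dot s$ be a logarithmic tangent vector whose image in $T_C\bar B$ is tangent to $\Sigma$. We claim that $\ker f^*$ annihilates $\dot s$.

The form $\dot s\,\Omega/s$ has at most simple poles, so its residue $\eta$ lies in $H^0(\omega_{C_\red})$. By (\ref{eq_forms}), on the normalization of a component $C_i\neq D$ the form $\eta$ has at most simple poles, all lying over $D$. Define a form $\omega$ on the components of $X$ not contained in $f^{-1}(D)$ as follows: it is the pullback of $\eta/m_i$ on those dominating $C_i$, and zero on the contracted ones. Its poles lie on the connected set $f^{-1}(D)$ and its residues add up to zero. Hence it extends to a section $\omega$ of $\omega_X$.

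The trace of $\omega$ agrees with $\eta$ on every $C_i\neq D$. The difference is therefore zero if $D\not\subset C$, and a regular form on $D$ otherwise. In the second case some component of $X$ covers $D$, so the difference is a trace as well. Thus $\eta$ lies in the image of the transpose of $f^*$, and the claim follows.

The vectors $\dot s$ form a space of dimension $\dim\Sigma$ if $\Sigma\subset B_P$, and $\dim\Sigma+1$ if $\Sigma\subset B_\infty$. So the support of $\bar\Lambda_g$ is conormal to the strata over $B_P$, and its part over $B_\infty$ has dimension less than $\dim\bar B$. This proves the first assertion. By construction, the intersection number of $\bar\Lambda_g$ with the zero section is $N^P_{g,\beta}$. Now apply (C3).
\end{proof}

\section{Proof of the Main theorem}

Fix an admissible curve $C$ of arithmetic genus $p_a$. By a \emph{special point} of an admissible curve we mean its contact point or a singular point.

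\subsection{Preparation}

\begin{lemma}\label{lem_family}
For any $r$ there is a holomorphic family of smooth pairs $(\cU,\cD)\to T$ over a ball with the following properties.
\begin{enumerate}
\item
The central fiber is a neighborhood of $C$ in $(Z,D)$, and the family is a product near the special points of $C$.
\item
Let $\bB^+$ be the space of curves near $C$ in the fibers. For a tangent vector $v$ of $\bB^+$, let $G_v$ be the derivative of the local equations in the product regions. Then $v\mapsto G_v$ maps $T_C\bB^+$ onto $\bigoplus_R\cO_{C,R}/\fm_R^r$, where $R$ runs over the special points.
\end{enumerate}
\end{lemma}

\begin{proof}
On each component of $C$ choose a non-special point $P_i$, and coordinates $(s,w)$ centered there with $C=(w=0)$. Cover a neighborhood of $C$ by bidiscs around the $P_i$ and by a neighborhood of the complement in $C$ of smaller discs. Reglue the pieces by
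\[
(s,w)\mapsto\Bigl(s,\ w+\sum_{j=1}^kt_{ij}s^{-j}\Bigr),
\]
where the $t_{ij}$ are the coordinates of $T$. After shrinking, we obtain a family satisfying (1), with $T_C\bB^+=H^0(\cO_C(C)(k\sum P_i))$. Since $\sum P_i$ is ample on $C$, (2) holds for large $k$.
\end{proof}

Let $\fc\subset\cO_C$ be the conductor. Let $\cJ\subset\cO_C(C)$ be the image of $T_Z(-\log D)$, which is $(F_x,yF_y)$ at $P$ and $(F_x,F_y)$ elsewhere. It has finite colength, and $\cJ\subset\cN'$ by (\ref{eq_forms}). In local trivializations,
\begin{equation}\label{eq_Nprime}
\cN'_P=\{G\mid G\tilde\fm\subset y\cO_{C,P}\},\qquad \cN'_R=\fc_R\quad(R\neq P).
\end{equation}
We fix a family as in the lemma, with $r$ so large that $\fm_R^r\subset\cJ_R\cap\fm_R\fc_R$ at all special points.

Let $\bB\subset\bB^+$ be the space of admissible curves. By Lemma \ref{lem_smooth} both spaces are smooth over $T$, and the central fiber of $\bB$ is a neighborhood of $C$ in $B$. We shrink them around $C$ whenever necessary. In particular, the special points of all curves lie in the product regions. Surjectivity of $T_b\bB^+\to H^0(\cO_{C_b}(C_b)/\cJ)$ is an open condition on $b$, so we may also assume that
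\begin{equation}\label{eq_versal}
T_b\bB\to H^0(C_b,\cN/\cJ)\ \hbox{ is surjective for all $b\in\bB$.}
\end{equation}

\subsection{Loci of nodal curves}

Write $A_b=A_{C_b}$. By (\ref{eq_versal}) we can regard $A_b$ as the subspace of $T^*_b\bB$ annihilating
\[
E_b=\{v\in T_b\bB\mid G_v\in\cN'\hbox{ at all special points}\}.
\]
The projection $\rho:T^*\bB\to T^*(\bB/T)$ maps $A_b$ isomorphically onto $\partial A_b$. Put $A=\bigcup_bA_b$.

Let $\bV_h^\circ\subset\bB$ be the locus of curves of geometric genus $h$ which are smooth at the contact point and have only nodes, and let $\bV_h$ be its closure. These curves are irreducible, since all components pass through the contact point. By (\ref{eq_versal}) their nodes can be smoothed independently. So $\bV_h^\circ$ is smooth of codimension $p_a-h$, with conormal spaces $A_b$.

\begin{lemma}\label{lem_dimension}
Stratify $\bB$ as in \S\ref{ss_contribution}. For a stratum $\Sigma$ and $b\in\Sigma$ we have $\dim\Sigma+\dim A_b\leq\dim\bB$. Equality holds only if $\Sigma$ is open in some $\bV_h^\circ$.
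\end{lemma}

\begin{proof}
As in Lemma \ref{lem_kernel} (2) we have $T_b\Sigma\subset E_b$, which gives the inequality. Suppose that $T_b\Sigma=E_b$. By (\ref{eq_versal}), at each special point $R$ the module $\cN'_R$ is then spanned over $\CC$ by $\cJ_R$ and the $G_v$ with $v\in T_b\Sigma$.

All these elements give forms (\ref{eq_forms}) with $\dot x,\dot y\in\CC+\fm_R\cO_{\tilde C_b}$, because the multiplicities of the branches are constant along $\Sigma$. At the contact point $P$, moreover, $\dot y/y$ is regular and $dx\in\fm_P\,\omega_{\tilde C_b}(\tilde P)$. Hence, on stalks,
\[
\omega_{\tilde C_b}(\tilde P)=\CC\,\frac{dy}{y}+\fm_P\,\omega_{\tilde C_b}(\tilde P),\qquad
\omega_{\tilde C_b}=\CC\,dx+\CC\,dy+\fm_R\,\omega_{\tilde C_b}\quad(R\neq P).
\]
The colength of $\fm_R\cO_{\tilde C_b}$ is the multiplicity of $C_b$ at $R$. So $C_b$ is smooth at $P$, and its singular points are double points. If a double point had only one tangent line $y=0$, we would have $dy\in\fm_R\,\omega_{\tilde C_b}$, contradicting the second equality. Thus $b\in\bV_h^\circ$ for some $h$, and the dimensions of $\Sigma$ and $\bV_h^\circ$ agree.
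\end{proof}

\subsection{Ideals which are principal at the contact point}

For $b\in\bB$, let $\phi_l(b)$ be the Euler characteristic of the space of ideals of colength $l$ in $\cO_{C_b}$ which are principal at the contact point. Put
\[
\Phi=\sum_{l\geq0}\phi_l\,q^{l+1-p_a},\qquad z=q^{-1/2}-q^{1/2}.
\]
We need two lemmas to find the characteristic cycle of $\Phi$. The first goes back to Evens and Mirkovi\'c \cite{EM}. We identify $\gl_d$ with its dual by the trace form.

\begin{lemma}\label{lem_orbit}
Let $O\subset\gl_d$ be the set of matrices with a single Jordan block. If $(M,Y)\in\sing(1_O)$, then $Y$ is nilpotent.
\end{lemma}

\begin{proof}
The closure of $O$ is a finite union of orbits $O'$ under conjugation and addition of scalars, and $\Ch(1_O)$ is a combination of their conormal varieties. The conormal space at $M$ consists of the traceless matrices commuting with $M$.

Let $O'\neq O$, and let $(M,Y)$ be a general conormal vector. As $M$ commutes with a nontrivial projector, $Y$ has at least two eigenvalues. So $M$ and $Y$ preserve a nontrivial decomposition $\CC^d=V_0\oplus V_1$. The circle acting with weight $i$ on $V_i$ fixes $M$ and $Y$, and has no fixed point in $O$. Up to sign, the coefficient of the conormal variety of $O'$ is the Euler characteristic of the intersection of $O$ with the complex link of $O'$ at $M$ in the direction $Y$. The link can be chosen invariant under the circle, so the coefficient is zero.

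Only the conormal variety of $O$ remains. For $M\in O$, a conormal vector is a traceless polynomial in $M$ and hence nilpotent. Nilpotency is a closed condition.
\end{proof}

Let $\cO=\CC\{y\}[x]/(F)$ for a reduced Weierstrass polynomial $F$. Let $\tilde\cO$ be its normalization, $\tilde\fm$ the Jacobson radical of $\tilde\cO$, and $\fc$ the conductor. An ideal $I\subset\cO$ of finite colength is a free $\CC\{y\}$-module, and we write $\End(I)$ for its $\CC\{y\}$-linear endomorphisms. Multiplication by $x$ is an element $M\in\End(I)$ with $\det(x-M)=F$. Define $\theta:\End(I)\to\cO$ by
\[
\det(x-M-\epsilon\dot M)=F+\epsilon\,\theta(\dot M)\qquad(\epsilon^2=0).
\]
We denote by $\dot M(0)$ the endomorphism of $I/yI$ induced by $\dot M$.

\begin{lemma}\label{lem_matrix}
(1) The ideal $I$ deforms flatly to an ideal of the curve $F+\epsilon\theta(\dot M)=0$ on which $x$ acts by $M+\epsilon\dot M$.

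(2) The image of $\theta$ contains $\fc$.

(3) Let $Y$ be a nilpotent endomorphism of $I/yI$. If $G\in\cO$ satisfies $G\tilde\fm\subset y\cO$, then $G=\theta(\dot M)$ for some $\dot M$ with $\tr(Y\dot M(0))=0$.
\end{lemma}

\begin{proof}
(1) By the Cayley-Hamilton theorem, $M+\epsilon\dot M$ defines a module on the deformed curve, flat over $\CC[\epsilon]$. The inclusion $I\to\cO$ lifts to it, since $\mathrm{Ext}^1_\cO(I,\cO)=0$ for a torsion free module over a Gorenstein curve. The lift is injective with flat cokernel.

(2), (3) Let $\Tr$ be the trace of $\cO[1/y]$ over $\CC\{y\}[1/y]$. Diagonalizing $M$ over the algebraic closure, we find
\begin{equation}\label{eq_trace}
\Tr\bigl(a\,\theta(\dot M)/F_x\bigr)=-\tr(a\dot M)\qquad(a\in\cO[1/y]).
\end{equation}
Let $\Theta$ be the image under $\theta$ of $\{\dot M\mid\tr(Y\dot M(0))=0\}$. It contains $\theta(y\cO)=yF_x\cO$, and hence $y^k\cO$ for some $k$. By Euler's lemma, $\Tr(aG/F_x)$ is a perfect $\CC\{y\}$-valued pairing on $\cO$. So every $\CC$-linear form on $\cO/\Theta$ is given by
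\[
\ell_a(G)=\hbox{the constant term of }\Tr(aG/F_x)
\]
for some $a\in\cO[1/y]$. Note that $\ell_a(G)=0$ whenever $aG\in y\cO$.

Since $\ell_a$ vanishes on $\Theta$, (\ref{eq_trace}) shows that $aI\subset I$ and that $a$ acts on $I/yI$ as a multiple of $Y$. Thus $(a^j/y)I\subset I$ for some $j$. It follows that $a^j/y\in\tilde\cO$, so $a\in\tilde\fm$. Hence every such $\ell_a$ vanishes on the element $G$ of (3), which proves (3). For $Y=0$ we can take $j=1$. Then $a\fc\subset y\cO$, which proves (2).
\end{proof}

\begin{proposition}\label{prop_hilb}
Coefficientwise, as germs at $C\in\bB$, we have
\[
\Phi=\sum_{h=0}^{p_a}z^{2h-2}\Eu_{\bV_h}.
\]
Moreover, $T^*_{\bV_h}\bB\subset A$ near $C$.
\end{proposition}

\begin{proof}
Fix $l$, and let $p:\cH\to\bB^+$ be the relative Hilbert scheme of $l$ points. For $I\in\cH$, the spaces $I\otimes\cO_D$ form a vector bundle of rank $d$ on which $x$ acts. This defines a map $\sigma$ from its frame bundle to $\gl_d$.

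We first show that $\cH$ is smooth and $\sigma$ is a submersion over $C$. Since $p$ is proper, the same then holds over a neighborhood of $C$. The space $\cH$ is the zero locus of a section of a bundle with fibers $(\cO_C/I)(C)$ on the manifold $\bB^+\times_T\Hilb^l(\cU/T)$. By Lemma \ref{lem_matrix} (1) and (2), the derivatives of this section along $\Hilb^l$ give the whole image of $\fc$. By Lemma \ref{lem_family}, the derivatives along $\bB^+$ give the rest. So $\cH$ is smooth.

Next take any $\dot M\in\End(I_P)$. Choose $v\in T_C\bB^+$ with $G_v\equiv\theta(\dot M)$ modulo $y\fc$ at $P$, and $G_v\in\fc$ at the other special points. By Lemma \ref{lem_matrix} (2), we can change $\dot M$ by an element of $y\End(I_P)$ so that $G_v=\theta(\dot M)$. Subschemes supported at smooth points follow every deformation of the curve. So by Lemma \ref{lem_matrix}, $v$ lifts to a tangent vector along which $\sigma$ has derivative $\dot M(0)$. Hence $\sigma$ is a submersion.

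Now $\sigma(I)\in O$ if and only if the curve lies in $\bB$ and $I$ is principal at the contact point. Therefore $\phi_l$, extended by zero to $\bB^+$, is $p_*\sigma^*1_O$. Let $\xi\in T^*_b\bB$ belong to $\sing(\phi_l)$. By (C1) and Lemma \ref{lem_orbit}, there are an ideal $I$ on $C_b$ and a nilpotent $Y$ such that
\[
\xi(v)=\tr\bigl(Y\,d\sigma(\hat v)\bigr)
\]
whenever $\hat v$ is a tangent vector over $I$ lifting $v\in T_b\bB$. If $v\in E_b$, then (\ref{eq_Nprime}) and Lemma \ref{lem_matrix} provide a lift for which the right hand side is zero. Thus $\sing(\phi_l)\subset A$.

By Lemma \ref{lem_dimension}, $\Ch(\phi_l)$ is a combination of conormal varieties of components of the $\bV_h$. It is therefore enough to check the formula on the open set $\bigcup_h\bV_h^\circ$. A node has punctual series $(1-q+q^2)/(1-q)^2=1+z^{-2}$ (see \cite[\S2]{OS}), so a curve with $\delta$ nodes has
\[
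\Phi=z^{2p_a-2}(1+z^{-2})^\delta .
\]
Near this curve $\bV_h$ is a union of $\binom{\delta}{p_a-h}$ smooth branches, so the formula holds there.

Finally, the formula expresses each $\Eu_{\bV_h}$ as a linear combination of $\phi_0,\dots,\phi_{p_a}$. Hence $T^*_{\bV_h}\bB\subset A$.
\end{proof}

\subsection{Contracted components}

We next compute the contribution of morphisms whose image is a smooth curve. This is a relative version of the degenerate contributions of \cite{P}.

Let $\Gamma$ be a smooth compact curve of genus $h$ in a complex surface $U$, meeting a smooth divisor $D$ only at $P$, with order $d$. Assume that $N=N_{\Gamma/U}(-(d-1)P)$ has degree $n\geq2h-1$. Then $H^1(N)=0$, and the nearby curves with full tangency form a manifold $V$ of dimension $n+1-h$. For a line bundle $L$ on $U$ of degree $m$ on $\Gamma$, define numbers $\gamma_g$ by
\[
\pi_*\Bigl(c_{g-h}\bigl(-H^\bullet(X,f^*L)\bigr)\cap[\fM_g]^\vir\Bigr)=\gamma_g\,[V].
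\]
The conditions of passing through $n+1-h$ general points of $\Gamma$ define transversal divisors on $V$. So $\gamma_g$ is also the contribution of $\Gamma$ to the invariant with these point conditions.

\begin{proposition}\label{prop_contracted}
We have $\sum_g\gamma_gu^{2g-2h}=S(u)^{n+m-1}S(du)$.
\end{proposition}

\begin{proof}
The numbers $\gamma_g$ are constant in families, since $V$ is smooth over the parameter space. Choose coordinates at $P$ with $\Gamma=(w=0)$ and $D=(w=s^d)$. In the deformation of $U$ to the normal bundle of $\Gamma$, with parameter $t$, the equation $w/t=s^d$ defines a smooth family of divisors near $\Gamma$. So we may assume that $U$ is open in a line bundle over $\Gamma$, that $w$ is linear on the fibers, and that $L$ comes from $\Gamma$. Such data form a connected family. Hence the series depends only on $h,n,m$ and $d$. We denote it by $I_d(h,n,m)$.

For $d=1$ we can take $U$ to be the total space of $N$ and $D$ a fiber. Then $\gamma_g$ is the integral of
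\[
c_{g-h}\bigl(-H^\bullet(X,f^*N)\bigr)\,c_{g-h}\bigl(-H^\bullet(X,f^*L)\bigr)
\]
over the virtual class of the space of degree $1$ relative stable morphisms to $(\Gamma,P)$. These are the degree $1$ invariants of the local curve $N\oplus L$, and by \cite[\S\S6--7]{BP},
\[
I_1(h,n,m)=S(u)^{n+m}.
\]

For $d\geq2$ we show that $I_d(h,n,m)=J_d\,I_1(h,n,m)$, with a series $J_d$ depending only on $d$. Degenerate $\PP^2$ to the normal cone of a point, with central fiber $\bF_1\cup_E\PP^2$. In the component $\PP^2$ take a rational curve $\Gamma_2$ of degree $d+1$, transversal to $E$, with a cusp $(s^d,s^{d+1})$. To $d$ of its points on $E$ attach fibers of $\bF_1$. To the remaining point attach an immersed curve $\Gamma_1\to\bF_1$ of genus $h$ and large degree, which meets $E$ only there and transversally.

Blow up a section of the family through the cusp, and take the exceptional divisor as the boundary. Then $\Gamma_2$ becomes smooth with contact order $d$. Blow up further sections through general points of $\Gamma_1$ and $\Gamma_2$, until $N$ has degree $n$ on $\Gamma_1$ and degree $0$ on $\Gamma_2$. (This takes $d+2$ points on $\Gamma_2$.) Let $L$ be $m$ times an exceptional divisor meeting $\Gamma_1$.

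We now have an immersed nodal curve of genus $h$ on which $N$ is trivial outside $\Gamma_1$. After twisting down by $n+1-h$ general points of $\Gamma_1$, the bundle $N$ has no cohomology. So with these point conditions the curve is rigid, and it deforms uniquely to an immersed smooth curve in the nearby fibers. Among the morphisms satisfying the point conditions, those factoring through these immersions form an open and closed part. Apply the degeneration formula \cite{L2} to this part.

All contact orders along $E$ are $1$, and the dual graph is a tree. The Chern class splits into the corresponding class for $\Gamma_1$ and the classes $(-1)^{g_i}\lambda_{g_i}$ for the other pieces. The piece $\Gamma_1$ is fixed by the point conditions and gives $I_1(h,n,m)$. The other pieces, with one point on $E$ fixed, give a series $J_d$ which does not involve $h$, $n$ or $m$.

It remains to compute one example. On $\bF_d$ let $D$ be a section with $D^2=d$. In the class of $D$ there is exactly one curve with contact order $d$ at a given point of $D$ and passing through a given general point, and it is a smooth section. By \cite[\S4]{Bo1}, the corresponding relative invariants with insertion $(-1)^g\lambda_g$ are the coefficients of $u^{2g}$ in $S(du)$. Thus $I_d(0,1,0)=S(du)$, and $J_d=S(du)/S(u)$.
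\end{proof}

\subsection{Conclusion}

Carry out the construction of \S\ref{ss_contribution} for the family $(\cU,\cD)\to T$. It gives a class $\Lambda_{g,T}$ of dimension $\dim\bB$ in $T^*(\bB/T)$, whose intersection with $T^*B$ is $\Lambda_g$. By Lemma \ref{lem_kernel} (1) it is supported in $\rho(A)$. By Lemma \ref{lem_dimension} it is therefore a combination of the components of the cycles $\rho_*[T^*_{\bV_h}\bB]$. Note that $\rho$ is finite and injective on $T^*_{\bV_h}\bB$, by Proposition \ref{prop_hilb}.

\begin{lemma}\label{lem_coefficient}
We have $\Lambda_{g,T}=\sum_h\gamma_{g,h}\,\rho_*[T^*_{\bV_h}\bB]$, where
\[
\sum_g\gamma_{g,h}u^{2g-2h}=S(u)^{2h-2}S(du).
\]
\end{lemma}

\begin{proof}
Let $b\in\bV_h^\circ$. The space $A_b$ is a direct sum of lines, one for each node. We compute the coefficient at $\partial\xi$, where $\xi\in A_b$ has no zero component. By Lemma \ref{lem_kernel} (1), $f^*\partial\xi=0$ if and only if $f$ lifts to $\tilde C_b$. Such morphisms form an open and closed subset of the fiber over $b$. By properness it extends to an open and closed substack $\fM'$ over a neighborhood of $b$.

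Extend the immersion $\tilde C_b\to\cU$ to a local isomorphism $\tilde\cU\to\cU$ from a manifold containing $\tilde C_b$. Then $\fM'$, with its virtual class, is the moduli stack for $\tilde\cU$. The space of curves with full tangency in $\tilde\cU$ is a neighborhood of $b$ in $\bV_h^\circ$. On $\fM'$ the homomorphism $f^*$ factors as
\[
H^1(\fm\cK)\twoheadrightarrow H^1(\tilde\fm\cK)\hookrightarrow\cF .
\]
So it has constant rank, its kernel is $\partial A$, and its cokernel has rank $g-h$. Up to bundles pulled back from $\bV_h^\circ$, which are trivial near $b$, the class of the cokernel is $-H^\bullet(X,f^*\cK)$.

By the excess intersection formula, the coefficient is the number $\gamma_g$ of Proposition \ref{prop_contracted} for $\Gamma=\tilde C_b$ and $L=\cK$. Here $m=\kappa$ and $n=2h-1-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Since $T^*_{\bV_h}\bB\subset A$, we can apply (C2) to $\Eu_{\bV_h}$. We have $\dim\bV_h-\dim T=h-\kappa$, so Lemma \ref{lem_coefficient} gives
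\[
\nu_g(C)=\sum_h(-1)^{h-\kappa}\gamma_{g,h}\Eu_{\bV_h}(C).
\]
Substitute $z^2=-u^2S(u)^2$ and use Proposition \ref{prop_hilb}. We obtain
\begin{equation}\label{eq_final}
\sum_g\nu_g(C)u^{2g-2}=(-1)^{\kappa+1}S(du)\,\Phi(C).
\end{equation}

It remains to evaluate $\Phi(C)$. For a singular point $R\neq P$, let $Z_R(q)$ be the generating series of the Euler characteristics of the spaces of ideals of finite colength in $\cO_{C,R}$. Let $Z_P(q)$ be the same series for the principal ideals of $\cO_{C,P}$. Let $\mu_R$ denote the Milnor number. Then $2-2p_a=e(C^\circ)+\sum_R(1-\mu_R)$, the sum being over all special points. Decomposing subschemes according to their support, we get
\[
\Phi(C)=z^{-e(C^\circ)}\prod_{R\ \mathrm{special}}q^{(1-\mu_R)/2}Z_R(q).
\]
By the theorem of Campillo, Delgado and Gusein-Zade \cite{CDG}, in the form of \cite[Proposition 6]{OS}, the factor at $P$ is $\nabla_P(z)/z$. By Maulik's proof \cite{Ma} of the Oblomkov-Shende conjecture, the factor at $R\neq P$ is $H_R(z)$.
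\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_two}]
The link at $P$ is the $(2,2k)$ torus link, for which $\nabla_P/z=(q^k-q^{-k})/(q-q^{-1})=\sin ku/\sin u$. If $R\neq P$ has $b_R$ branches, they are smooth, so the components of its link are unknots. The skein relation then gives $H_R=z^{-b_R}(1+O(z^2))$. Since $e(C^\circ)=2-\sum b_R$, we get $\nu_0(C)=k$. For a node, $z^2H_R=1+z^2=2\cos u-1$, which gives the second assertion.
\end{proof}

\section{Quartics with full tangency to a cubic}

Let $Z=\PP^2$ and let $D$ be a general cubic, with a flex as the origin. We test our formula on curves of degree $4$, so that $d=12$.

\begin{proposition}
Let $P$ be a $12$-torsion point which is not $6$-torsion, and put $q=e^{\sqrt{-1}u}$. Then
\[
\sum_gN^P_{g,4}\,u^{2g}=\frac{S(12u)}{S(u)^2}\,
\bigl(q^{-3}+q^{-2}+4q^{-1}+4+4q+q^2+q^3\bigr).
\]
\end{proposition}

\begin{proof}
No curve of degree less than $4$ meets $D$ only at $P$, so all members of $B_P\cong\bA^3$ are integral. Put $e_l=\int_{B_P}\phi_l\,de$. By Proposition \ref{prop_global} and (\ref{eq_final}), the left hand side is $S(12u)/S(u)^2$ times
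\[
\Psi=z^2\int_{B_P}\Phi\,de=q^{-3}(1-q)^2\sum_le_lq^l .
\]
By Proposition \ref{prop_hilb}, $\Psi$ is a Laurent polynomial invariant under $q\mapsto q^{-1}$. Its value at $q=1$ is $N^P_{0,4}$. This is $16$, since by \cite[\S4]{T} there are $16$ rational quartics with full tangency at $P$, all immersed. So it suffices to compute $e_0$, $e_1$ and $e_2$.

A subscheme of $\PP^2\setminus D$ of length $l\leq2$ imposes $l$ independent affine conditions on $B_P$. Since $e(\PP^2\setminus D)=3$, these subschemes contribute $1$, $3$ and $9$ for $l=0$, $1$ and $2$.

The subschemes containing $P$ contribute nothing. To see this, write the equation at $P$ as $x^{12}+y(a+bx+cy+\cdots)$, where $a,b,c$ are affine coordinates on $B_P$. For $a\neq0$ the curve is smooth at $P$, and $a$ ranges freely over $\CC^*$ even after one point of $\PP^2\setminus D$ is imposed. So this part has Euler characteristic $0$. For $a=0$, a proper principal ideal of colength at most $2$ exists only if $(b,c)\neq0$. It then corresponds to a direction outside the tangent cone $y(bx+cy)=0$. Scaling $(b,c)$ gives a free $\CC^*$-action on this part.

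Thus $q^3\Psi=(1-q)^2(1+3q+9q^2+\cdots)=1+q+4q^2+\cdots$, and the middle coefficient is $16-12=4$.
\end{proof}

The product of $q^3\Psi$ with $1+q+\dots+q^{11}$ is
\[
1+2q+6q^2+10q^3+14q^4+15q^5+16q^6+\dots+q^{17}.
\]
This is the Poincar\'e polynomial of the moduli space of stable sheaves on $\PP^2$ with Hilbert polynomial $4m+1$, in agreement with \cite{Bo2}.

Finally, let $P$ be a flex. By \cite[\S4]{T} there are two quartics of the form (tangent line)$+$(nodal cubic) with full tangency at $P$. Corollary \ref{cor_two} applies with $k=3$ and $\delta=1$, and each of them contributes
\[
\frac{\sin3u}{\sin u}\,(2\cos u-1)\,\frac{S(12u)}{S(u)^2}=3-\frac{99}{4}u^2+\cdots .
\]
The constant term is the multiplicity $3$ used in \cite{T}.

\end{document}
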